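\documentclass[11pt]{article}
\usepackage[total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{THM}{\textbf{Theorem}}[section]
\newtheorem{LEM}[THM]{\textbf{Lemma}}
\newtheorem{CLA}{\textbf{Claim}}[section]

\newcommand{\df}{\operatorname{def}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}
\title{The Toughness Threshold for Connected $[a,b]$-Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $2$-tough graph of order at least three always has a $2$-factor, but
Bauer, Broersma, and Veldman showed in 2000 that it need not have a
connected one. Thus requiring a factor to be connected can raise the
toughness needed for it. We show that, with one possible exception, this
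does not happen for $[a,b]$-factors with $2\le a<b$. If $b\ge4$, then
every graph of order at least $a+1$ and toughness at least
\[
a-1+\frac{a-1}{b}
\]
has a connected $[a,b]$-factor, and no smaller toughness suffices. For
the remaining pair $(a,b)=(2,3)$, we prove that toughness $2$ suffices.
This improves the bound $4$ obtained by Ellingham and Zha in 2000.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. For a
vertex $v$ of a graph $G$, we write $N_G(v)$ for its neighborhood and
$d_G(v)$ for its degree. The minimum degree of $G$ is $\delta(G)$.
Deleting a vertex set $S$ from $G$ gives the graph $G-S$, and deleting or
adding an edge $xy$ gives $G-xy$ or $G+xy$. For disjoint vertex sets $S$
and $T$, the number of edges between them is $e_G(S,T)$. An
\emph{$[a,b]$-factor} of $G$ is a spanning subgraph $H$ with
$a\le d_H(v)\le b$ for every vertex $v$, and a \emph{$k$-factor} is a
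$[k,k]$-factor. The lower bound $a$ will always be clear from the
context, and we put
\[
\df(G)=\sum_{v\in V(G)}\max\{a-d_G(v),0\}.
\]

Let $c(G)$ count the components of $G$. Following
Chv\'atal~\cite{Chvatal}, we call $G$ \emph{$t$-tough} if
$|Y|\ge t\,c(G-Y)$ whenever $G-Y$ has at least two components. Enomoto,
Jackson, Katerinis, and Saito~\cite{EJKS} proved that a $k$-tough graph
of order $n\ge k+1$ has a $k$-factor when $kn$ is even.
Katerinis~\cite{Katerinis} extended this to $[a,b]$-factors with the
toughness bound $a-1+a/b$, and Chen~\cite{Chen} obtained the bound
$1+1/b$ for $[2,b]$-factors with $b\ge3$.

Much less is known when the factor has to be connected; see~\cite{KV} for
a survey. A connected $2$-factor is a Hamilton cycle. Chv\'atal
conjectured that some constant toughness forces one, and a proof has
recently been announced~\cite{Proof}. By a construction of Bauer,
Broersma, and Veldman~\cite{BBV}, the constant is at least $9/4$, so here
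connectivity has a price. When the degrees may vary, Win~\cite{Win}
proved that for $b\ge3$ every $\frac1{b-2}$-tough graph has a spanning
tree of maximum degree at most $b$. Ellingham and Zha~\cite{EZ} proved
that every $4$-tough graph of order at least three has a connected
$[2,3]$-factor. Ellingham, Nam, and Voss~\cite{ENV} and
Hasanvand~\cite{Has1,Has2,Has3} gave general conditions under which a
given factor can be made connected by adding few edges at each vertex.
This approach leaves open how much toughness a connected $[a,b]$-factor
actually requires, because the initial factor must leave room for the
added edges. We determine the exact value for all pairs $2\le a<b$ but
one.

\begin{THM}\label{thm:main}
Let $a$ and $b$ be integers with $2\le a<b$ and $b\ge4$, and let
\[
t=a-1+\frac{a-1}{b}.
\]
Every $t$-tough graph of order at least $a+1$ has a connected
$[a,b]$-factor. For every $t'$ with $0<t'<t$, there are arbitrarily large
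$t'$-tough graphs with no $[a,b]$-factor at all.
\end{THM}

For example, when $k\ge3$ the threshold for a connected $[k,k+1]$-factor
is exactly $k-\frac2{k+1}$. The point of Theorem~\ref{thm:main} is that
the factor is connected. We claim no novelty for the statement without
connectivity or for the extremal graphs, which are of a standard type.

For the remaining pair, we show that toughness $2$, although too small to
force a Hamilton cycle, is enough once vertices of degree three are
allowed.

\begin{THM}\label{thm:23}
Every $2$-tough graph of order at least three has a connected
$[2,3]$-factor.
\end{THM}

We do not determine the exact threshold in this case. Our results place
it between $4/3$ and $2$.

Both theorems follow from a sufficient condition that does not mention
toughness. For $a<b$, Lov\'asz's factor theorem~\cite{Lovasz} says that
$G$ has an $[a,b]$-factor if and only if $\df(G-S)\le b|S|$ for every
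$S\subseteq V(G)$. We show that a surplus of at most four for each
component of $G-S$ beyond the first gives a connected factor.

\begin{THM}\label{thm:criterion}
Let $a$ and $b$ be integers with $2\le a<b$, and let
$\gamma=\frac{2(b-1)}{b-2}$. If a graph $G$ satisfies
\begin{equation}\label{eq:criterion}
\df(G-S)+\gamma\bigl(c(G-S)-1\bigr)\le b|S|
\end{equation}
for every proper subset $S$ of $V(G)$, then $G$ has a connected
$[a,b]$-factor.
\end{THM}

The proof collects vertices whose degrees cannot be lowered and modifies
the components outside them independently of one another. This idea goes
back to Win~\cite{Win} and was developed in~\cite{EZ,ENV,Has1}. What we
add is a second set of vertices, on which the lower bound $a$ is tight
and which grows together with the first. It allows the factor itself to
change throughout the argument.

Section~2 relates $\df$ to vertex cuts. Theorem~\ref{thm:criterion} is
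proved in Section~3, and Theorems~\ref{thm:main} and~\ref{thm:23} are
deduced from it in Section~4.

\section{Preliminary results}

If a noncomplete graph $G$ is $t$-tough, then deleting the neighborhood
of a vertex of minimum degree leaves at least two components. Hence
\begin{equation}\label{eq:mindeg}
\delta(G)\ge2t.
\end{equation}

The next lemma uses a greedy choice of independent vertices of small
degree, as is usual in the study of factors in tough
graphs~\cite{EJKS,Katerinis}. We need to keep track of the additive term
$b-1$, since this term will pay for connectivity.

\begin{LEM}\label{lem:cut}
Let $2\le a<b$ and $t_*=a-1+\frac{a-1}{b}$. Every connected graph $D$ has
a proper subset $X$ of $V(D)$ such that
\begin{equation}\label{eq:cut}
b\bigl(t_*\,c(D-X)-|X|\bigr)\ge\df(D)+b-1.
\end{equation}
\end{LEM}

\begin{proof}
If $D$ is a single vertex, then $X=\emptyset$ works, since
$bt_*-a=(a-1)b-1\ge b-1$. So assume that $\delta(D)\ge1$, and let $L$ be
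the set of vertices of degree at most $a-1$ in $D$.

Put $R_0=V(D)$. As long as $R_{j-1}\cap L\ne\emptyset$, choose
$w_j\in R_{j-1}\cap L$ with $d_j:=d_D(w_j)$ minimum. Subject to this,
choose $w_j$ to have a neighbor outside $R_{j-1}\cap L$ if possible. Set
\[
N_j=N_D(w_j)\cap R_{j-1},\qquad
R_j=R_{j-1}\setminus(N_j\cup\{w_j\}),\qquad
p_j=\sum_{v\in(N_j\cup\{w_j\})\cap L}\bigl(a-d_D(v)\bigr).
\]
Suppose that the process stops after $r\ge0$ steps. Then
$\sum_{j=1}^rp_j=\df(D)$. The vertices $w_1,\ldots,w_r$ are independent,
and $N_D(w_j)\subseteq N_1\cup\cdots\cup N_j$ for each $j$.

We compare $p_j$ with $b(t_*-d_j)$. Write $h=a-1-d_j\ge0$, so that
$b(t_*-d_j)=hb+a-1$. If $h\ge1$, then the minimality of $d_j$ gives
\[
p_j\le(d_j+1)(a-d_j)=(a-h)(h+1)\le(a-1)(h+1)\le hb+a-1.
\]
If $h=0$, then every vertex of $R_{j-1}\cap L$ has degree $a-1$, and so
$p_j=|(N_j\cup\{w_j\})\cap L|\le a$. If in addition
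$R_{j-1}\cap L\ne V(D)$, then some vertex of this set has a neighbor
outside it, because $D$ is connected. By its choice, $w_j$ is such a
vertex, and hence $p_j\le a-1$. The equality $R_{j-1}\cap L=V(D)$ is
possible only for $j=1$. Summing over $j$, we obtain
\begin{equation}\label{eq:greedy}
b\Bigl(t_*r-\sum_{j=1}^rd_j\Bigr)\ge\df(D)-1.
\end{equation}

If $R_r\ne\emptyset$, take $X=N_1\cup\cdots\cup N_r$. In $D-X$ the
vertices $w_1,\ldots,w_r$ are isolated and the vertices of $R_r$ remain.
Thus $c(D-X)\ge r+1$ and $|X|\le\sum_{j=1}^rd_j$. Since $t_*\ge1$,
inequality~\eqref{eq:cut} follows from~\eqref{eq:greedy}.

If $R_r=\emptyset$, then $r\ge1$, and we take
$X=N_1\cup\cdots\cup N_{r-1}$. Now $w_1,\ldots,w_{r-1}$ are isolated and
$w_r$ remains, so $c(D-X)\ge r$. As $d_r\ge1$, we have
$|X|\le\sum_{j=1}^rd_j-1$. Again \eqref{eq:cut} follows
from~\eqref{eq:greedy}.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}

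Taking $S=\emptyset$ in~\eqref{eq:criterion} shows that $G$ is connected
and that $\delta(G)\ge a$. Suppose that $G$ has no connected
$[a,b]$-factor. We will construct a set $S$ that
violates~\eqref{eq:criterion}.

Among the connected spanning subgraphs of $G$ with minimum degree at
least $a$, choose $H_0$ to minimize
\begin{equation}\label{eq:excess}
\sum_{v\in V(G)}\max\{d_{H_0}(v)-b,0\}.
\end{equation}
The minimum is positive. Put $f(v)=\max\{b,d_{H_0}(v)\}$. A spanning
subgraph $H$ of $G$ is \emph{admissible} if $a\le d_H(v)\le f(v)$ for
every vertex $v$, and a vertex $v$ is \emph{full} in $H$ if
$d_H(v)=f(v)$. Let $\FF_0$ be the family of connected admissible
subgraphs. Choose a vertex $s_1$ with $f(s_1)>b$. By the minimality
of~\eqref{eq:excess}, $s_1$ is full in every member of $\FF_0$.

Starting with $S_0=T_0=\emptyset$, we recursively define vertex sets
$S_i$ and $T_i$ and nonempty families $\FF_i$. Once $S_i$ and $T_i$ are
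defined, we say that two spanning subgraphs $H$ and $H'$ are
\emph{$i$-equivalent} if
\begin{enumerate}[(i)]
\item $H$ and $H'$ have the same edges incident with $S_i\cup T_i$, and
\item the components of $H-S_i$ and of $H'-S_i$ have the same vertex sets.
\end{enumerate}
In particular, $\FF_0$ consists of the admissible subgraphs that are
$0$-equivalent to $H_0$.

Let $i\ge1$, and suppose that some vertex $s_i\notin S_{i-1}$ is full in
every member of $\FF_{i-1}$. For $i=1$ we use the vertex already chosen.
Step $i$ is as follows.
\begin{enumerate}[(1)]
\item Put $S_i=S_{i-1}\cup\{s_i\}$, and choose $H_i\in\FF_{i-1}$ with
$c(H_i-S_i)$ minimum.
\item Let $W_i$ be the set of vertices $w\in N_{H_i}(s_i)\setminus S_i$
whose component in $H_i-S_i$ contains another vertex of $N_{H_i}(s_i)$.
Put $T_i=T_{i-1}\cup W_i$.
\item Let $\FF_i$ be the family of admissible subgraphs that are
$i$-equivalent to $H_i$.
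\end{enumerate}
The process ends after some number $m\ge1$ of steps. Put $S=S_m$ and
$T=T_m$. Since no further step is possible,
\begin{equation}\label{eq:stop}
\text{for each $v\notin S$, there is a member of $\FF_m$ in which $v$ is not full.}
\end{equation}

The vertex sets of the components of $H-S_{i-1}$ are determined by those
of $H-S_i$ and by the edges of $H$ at $s_i$. Hence $i$-equivalence
implies $(i-1)$-equivalence. As $H_i\in\FF_{i-1}$, it follows that
\[
\FF_0\supseteq\FF_1\supseteq\cdots\supseteq\FF_m.
\]
Moreover, if $H\in\FF_i$ and $w\in N_H(s_i)\setminus S_i$, then the
definition of $W_i$ gives
\begin{equation}\label{eq:cycle}
\text{$s_iw$ lies on a cycle of $H-S_{i-1}$ if and only if $w\in W_i$.}
\end{equation}

\begin{CLA}\label{cla:tight}
If $H\in\FF_i$ and $w\in T_i$, then $d_H(w)=a$. Also, $S\cap T=\emptyset$.
\end{CLA}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Let $i\ge1$ and
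$H\in\FF_i$. Since $H\in\FF_{i-1}$, the vertices of $T_{i-1}$ have degree
$a$ in $H$, while $d_H(s_i)=f(s_i)\ge b>a$. In particular,
$s_i\notin T_{i-1}$.

Suppose that $w\in W_i\setminus T_{i-1}$ and $d_H(w)>a$. Then $H-s_iw$ is
admissible. The edge $s_iw$ has no end in $S_{i-1}\cup T_{i-1}$, and it
lies on a cycle of $H-S_{i-1}$ by~\eqref{eq:cycle}. So $H-s_iw$ is
$(i-1)$-equivalent to $H$. It is therefore a member of $\FF_{i-1}$ in
which $s_i$ is not full, contrary to the choice of $s_i$. This proves the
first statement.

We have seen that $s_i\notin T_{i-1}$, and $s_i\notin W_j$ for $j\ge i$
by definition. Thus $S\cap T=\emptyset$.
\end{proof}

\begin{CLA}\label{cla:add}
Let $H\in\FF_m$, and let $xy\in E(G-S)\setminus E(H)$. If neither $x$ nor
$y$ is full in $H$, then $x$ and $y$ lie in the same component of $H-S$,
and neither of them belongs to $T$.
\end{CLA}

\begin{proof}
Otherwise there is a least index $i$ such that $x$ and $y$ lie in
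different components of $H-S_i$ or $\{x,y\}\cap T_i\ne\emptyset$. We have
$i\ge1$, because $H$ is connected and $T_0=\emptyset$. The graph
$H'=H+xy$ is admissible. By the minimality of $i$, it is
$(i-1)$-equivalent to $H$. Hence $H'\in\FF_{i-1}$.

If $x$ and $y$ lie in different components of $H-S_i$, then
\[
c(H'-S_i)<c(H-S_i)=c(H_i-S_i),
\]
contrary to the choice of $H_i$. So we may assume that
$x\in W_i\setminus T_{i-1}$. By Claim~\ref{cla:tight}, we have
$d_{H'}(x)=a+1$, and the edge $s_ix$ has no end in $S_{i-1}\cup T_{i-1}$.
By~\eqref{eq:cycle}, this edge lies on a cycle of $H-S_{i-1}$, and hence
on a cycle of $H'-S_{i-1}$. Since $d_{H'}(s_i)\ge b>a$, we conclude that
$H'-s_ix\in\FF_{i-1}$. But $s_i$ is not full in this graph, a
contradiction.
\end{proof}

\begin{CLA}\label{cla:same}
Every edge of $G-S$ with an end in $T$ belongs to $H_m$, and
$c(H_m-S)=c(G-S)$.
\end{CLA}

\begin{proof}
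Suppose that $xy\in E(G-S)\setminus E(H_m)$ with $x\in T$.
By~\eqref{eq:stop}, there is $H\in\FF_m$ in which $y$ is not full. The
graphs $H$ and $H_m$ have the same edges at $x$, so $xy\notin E(H)$. Also
$d_H(x)=a<f(x)$. This contradicts Claim~\ref{cla:add}.

For the second statement, suppose that an edge $xy$ of $G$ joins two
components of $H_m-S$. Let $U$ be the vertex set of the component
containing $x$. By~\eqref{eq:stop}, there are $H^x,H^y\in\FF_m$ such that
$x$ is not full in $H^x$ and $y$ is not full in $H^y$. Obtain $H$ from
$H^y$ by replacing its edges inside $U$ with the edges of $H^x$ inside
$U$. Both $H^x$ and $H^y$ are $m$-equivalent to $H_m$, and therefore so
is $H$. The vertices of $U$ have the same degrees in $H$ as in $H^x$, and
all other vertices have the same degrees in $H$ as in $H^y$. Thus
$H\in\FF_m$, and neither $x$ nor $y$ is full in $H$. Since $x$ and $y$
lie in different components of $H-S$, this again contradicts
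Claim~\ref{cla:add}.
\end{proof}

From now on, write $H=H_m$ and $q=c(G-S)=c(H-S)$. Let $B$ be the set of
edges of $H$ that have at least one end in $S$ and no end in $T$.

\begin{CLA}\label{cla:count}
We have $q\ge1$ and $2|B|\le\gamma(q-1)$.
\end{CLA}

\begin{proof}
Let $A$ be the set of vertices of $S$ that have no $H$-neighbor in $T$.
For each $s\in S\setminus A$, select one edge of $H$ from $s$ to $T$.
Contract each component of $H-S$ to a vertex, and keep only the selected
edges and the edges of $B$. The resulting multigraph $Q$ has $|S|+q$
vertices and $|B|+|S|-|A|$ edges.

We show that $Q$ is a forest. Suppose that it has a cycle, possibly of
length two. Every edge of $Q$ has an end in $S$, so there is a least
index $i$ such that $s_i$ is on this cycle. By inserting a path in each
contracted component that the cycle visits, we obtain a cycle of
$H-S_{i-1}$ with the same two edges at $s_i$. By~\eqref{eq:cycle}, both
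edges end in $W_i\subseteq T$, so neither is in $B$. But at most one edge
at $s_i$ was selected, a contradiction. Hence $Q$ is a forest, and
\begin{equation}\label{eq:B}
|B|\le|A|+q-1.
\end{equation}

Suppose that $A\ne\emptyset$. Every edge of $H$ incident with $A$ lies in
$B$, and at most $|A|-1$ of these edges have both ends in $A$. All
vertices of $S$ are full in $H$. Therefore
\[
b|A|\le\sum_{s\in A}d_H(s)\le|B|+|A|-1\le2|A|+q-2,
\]
that is, $(b-2)|A|\le q-2$. If instead $A=\emptyset$, then $s_1$ has a
neighbor in $T$, and so $q\ge1$. In both cases $q\ge1$ and
$|A|\le(q-1)/(b-2)$. Now~\eqref{eq:B} gives
\[
2|B|\le2\Bigl(\frac1{b-2}+1\Bigr)(q-1)=\gamma(q-1).\qedhere
\]
\end{proof}

Since $q\ge1$, the set $S$ is a proper subset of $V(G)$. By
Claims~\ref{cla:tight} and~\ref{cla:same},
\[
e_H(S,T)=\sum_{w\in T}\bigl(a-d_{G-S}(w)\bigr)\le\df(G-S).
\]
Every vertex of $S$ has degree at least $b$ in $H$, and $d_H(s_1)>b$.
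With Claim~\ref{cla:count}, this yields
\[
b|S|<\sum_{s\in S}d_H(s)\le e_H(S,T)+2|B|
\le\df(G-S)+\gamma\bigl(c(G-S)-1\bigr).
\]
This contradicts~\eqref{eq:criterion} and proves
Theorem~\ref{thm:criterion}.\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:23}}

Let $2\le a<b$ be integers, and define
\[
t_*=a-1+\frac{a-1}{b},\qquad
\gamma=\frac{2(b-1)}{b-2},\qquad
t=\begin{cases}t_*,&b\ge4,\\2,&(a,b)=(2,3).\end{cases}
\]
Then $t\ge t_*>a-1$, and
\begin{equation}\label{eq:gamma}
b-1+b(t-t_*)\ge\gamma.
\end{equation}
Indeed, if $b\ge4$, then $\gamma\le b-1$. If $(a,b)=(2,3)$, then
$t_*=4/3$ and both sides of~\eqref{eq:gamma} equal $4$.

\begin{CLA}\label{cla:sufficient}
Every $t$-tough graph $G$ of order $n\ge a+1$ has a connected
$[a,b]$-factor.
\end{CLA}

\begin{proof}
If $G$ is complete, take the $\lceil a/2\rceil$-th power of a Hamilton
cycle. It is connected and regular of degree
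$\min\{2\lceil a/2\rceil,n-1\}\in\{a,a+1\}$.

Now let $G$ be noncomplete. By Theorem~\ref{thm:criterion}, it is enough
to verify~\eqref{eq:criterion}. Let $S$ be a proper subset of $V(G)$, and
let $D_1,\ldots,D_q$ be the components of $G-S$. If $q=1$ and
$\df(G-S)=0$, then~\eqref{eq:criterion} is trivial, so assume otherwise.
For each $j$, let $X_j$ be the subset of $V(D_j)$ given by
Lemma~\ref{lem:cut}, and put $c_j=c(D_j-X_j)\ge1$. Let
$Y=S\cup X_1\cup\cdots\cup X_q$. We claim that
\begin{equation}\label{eq:Y}
|Y|\ge t\,c(G-Y)=t\sum_{j=1}^qc_j.
\end{equation}
If $c(G-Y)\ge2$, this holds because $G$ is $t$-tough. If $c(G-Y)=1$, then
$q=1$, and hence $\df(G-S)>0$. So some vertex has degree at most $a-1$ in
$G-S$, and~\eqref{eq:mindeg} gives $|Y|\ge|S|\ge2t-(a-1)>t$. Thus
\eqref{eq:Y} holds in this case as well.

By~\eqref{eq:Y}, Lemma~\ref{lem:cut}, and~\eqref{eq:gamma},
\begin{align*}
b|S|&\ge\sum_{j=1}^qb\bigl(tc_j-|X_j|\bigr)\\
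&\ge\sum_{j=1}^q\bigl(\df(D_j)+b-1+b(t-t_*)c_j\bigr)\\
&\ge\df(G-S)+\gamma q.
\end{align*}
This implies~\eqref{eq:criterion}.
\end{proof}

For the lower bound, let $\ell$ be a positive integer, and put
$r=b\ell+1$ and $s=(a-1)\ell$. Construct a graph $G_\ell$ as follows.
\begin{enumerate}[(1)]
\item Take disjoint cliques $C_1,\ldots,C_r$ of order $a-1$, a clique $K$
of order $(a-1)r$, and a clique $S$ of order $s$.
\item Add a perfect matching $M$ between $C_1\cup\cdots\cup C_r$ and $K$.
\item Join each vertex of $S$ to all other vertices.
\end{enumerate}

\begin{CLA}\label{cla:sharp}
The graph $G_\ell$ has no $[a,b]$-factor, and it is $t_\ell$-tough for
\[
t_\ell=a-1+\frac{(a-1)(\ell-1)}{b\ell+2}.
\]
\end{CLA}

\begin{proof}
Each vertex of $C_1\cup\cdots\cup C_r$ has degree $a-1$ in $G_\ell-S$. An
$[a,b]$-factor would therefore contain at least $(a-1)r$ edges incident
with $S$. This is impossible, since $(a-1)r>bs$.

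Let $Y$ be a vertex set with $p:=c(G_\ell-Y)\ge2$. Then $S\subseteq Y$.
At most one component of $G_\ell-Y$ meets $K$. Every other component has
vertex set $C_i\setminus Y$ for some $i$, and then each of the $a-1$
edges of $M$ incident with $C_i$ has an end in $Y$. It follows that
$p\le r+1$ and $|Y|\ge s+(a-1)(p-1)$. Consequently,
\[
\frac{|Y|}{p}\ge a-1+\frac{(a-1)(\ell-1)}{p}\ge t_\ell.\qedhere
\]
\end{proof}

Claim~\ref{cla:sufficient} gives Theorem~\ref{thm:23} and the first part
of Theorem~\ref{thm:main}. Since $t_\ell\to t_*$ as $\ell\to\infty$,
Claim~\ref{cla:sharp} gives the second part of Theorem~\ref{thm:main}.
For $(a,b)=(2,3)$, the same claim gives the lower bound $4/3$ stated
after Theorem~\ref{thm:23}.

\end{document}
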